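\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfw}{\mathbf{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Automorphisms of Nambu-Poisson algebras]
{A short proof of the automorphism theorem for Nambu-Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Huang, Tang, Wang and Zhang on automorphisms of
Nambu-Poisson algebras and fields is proved by applying one inequality
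twice. Their theorems on depth, width and rigidity also receive short,
self-contained proofs.
\end{abstract}

\maketitle

\section*{Introduction}

Brackets with more than two arguments entered mechanics with Nambu
\cite{Nam}. The corresponding algebras, called Nambu-Poisson or $n$-Lie
Poisson algebras, were studied by Takhtajan \cite{Ta} and by
Umirbaev-Zhelyabin \cite{UZ}. In \cite{HTWZ2}, Huang, Tang, Wang and Zhang
used their theory of Poisson valuations \cite{HTWZ1} to solve the
automorphism problem for a large family of these algebras and their
fraction fields.

The main purpose of this paper is to give a short proof of that result.
Since \cite{HTWZ2} announces several main theorems, we also reprove the
other theorems of its introduction. No result of \cite{HTWZ1,HTWZ2} is
assumed.

Throughout, $\kk$ is any field of characteristic zero, algebras and
morphisms are over $\kk$, and $n\geq 2$. A \emph{Nambu-Poisson algebra} is
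a commutative algebra with an alternating $n$-linear bracket that is a
derivation in each argument and satisfies the $n$-ary Jacobi identity. The
bracket extends uniquely to localizations, in particular to the fraction
field $Q(R)$ of a domain $R$. We write $\Aut_{Poi}(R)$ for the group of
Nambu-Poisson automorphisms. The algebra $R$ has the \emph{Dixmier
property} if all its injective Nambu-Poisson endomorphisms are bijective.

\begin{construction}\label{con}
Let $A=\kk[t_1,\dots,t_{n+1}]$ and $V=\sum_i\kk t_i$. Let $\Omega\in A$ be
a form of degree $d=n+1+d_0$ with $d_0\geq0$, and put
$\Omega_i=\partial\Omega/\partial t_i$. We always assume that $\Omega$ is
an \emph{i.s.\ potential} (i.s.\ for isolated singularity), meaning that
$A/(\Omega_1,\dots,\Omega_{n+1})$ is finite-dimensional. The Jacobian
determinant
\[
\{f_1,\dots,f_n\}=
\frac{\partial(f_1,\dots,f_n,\Omega)}{\partial(t_1,\dots,t_{n+1})}
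\]
makes $A$ a Nambu-Poisson algebra $A_\Omega$ \cite{UZ}. For $\xi\in\kk$,
the bracket descends to $P_{\Omega-\xi}=A_\Omega/(\Omega-\xi)$, written
$P_\Omega$ if $\xi=0$. Letting $GL(V)$ act on $A$ by graded automorphisms,
we set
\[
G=\{\sigma\in GL(V)\mid \sigma(\Omega)=\det(\sigma)\,\Omega\}.
\]
\end{construction}

The main theorem contains \cite[Theorems 0.7, 0.8 and 0.11]{HTWZ2}. The
Fermat case, which is part of the first of these, is made explicit in
Example \ref{fermat}.

\begin{theorem}\label{main}
Suppose $d\geq n+3$, and let $B$ be $A_\Omega$ or $P_{\Omega-\xi}$.
\begin{enumerate}
\item[(1)] Both $B$ and $Q(B)$ have the Dixmier property, and
\[
\Aut_{Poi}(Q(B))=\Aut_{Poi}(B)=
\begin{cases}
G & \text{if $B=A_\Omega$ or $B=P_\Omega$},\\
G\cap SL(V) & \text{if $B=P_{\Omega-\xi}$ with $\xi\neq0$}.
\end{cases}
\]
\item[(2)] The group $G$ is finite.
\end{enumerate}
\end{theorem}

The remaining statements use the following notions from \cite{HTWZ2}.

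\begin{definition}\label{def}
Let $R$ be a Nambu-Poisson domain, $N$ a Nambu-Poisson field, and
$w\in\ZZ$.
\begin{enumerate}
\item[(1)] A \emph{$w$-valuation} on $R$ is a valuation
$\nu:R\to\ZZ\cup\{\infty\}$, zero on $\kk^\times$ and infinite only at
$0$, such that
\[
\nu(\{f_1,\dots,f_n\})\geq \nu(f_1)+\dots+\nu(f_n)-w .
\]
\item[(2)] A \emph{$w$-filtration} is a descending, exhaustive and
separated algebra filtration $(F_i)_{i\in\ZZ}$ with
$\{F_{i_1},\dots,F_{i_n}\}\subseteq F_{i_1+\dots+i_n-w}$. The same
condition on homogeneous components defines a \emph{$w$-grading}. The ring
$\bigoplus_iF_i/F_{i+1}$ inherits a bracket and is $w$-graded. For
$F_i=\{f\mid\nu(f)\geq i\}$ it is denoted by $\gr_\nu R$.
\item[(3)] A $0$-valuation $\nu$ on $N$ is \emph{faithful} if
$\nu(N^\times)=\ZZ$ and $Q(\gr_\nu N)$ has a nonzero bracket and the same
transcendence degree (equivalently, GK-dimension) as $N$. Write $N\to N'$
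if $N'\cong Q(\gr_\nu N)$ for a faithful $\nu$.
\item[(4)] The \emph{depth} $\bfd(N)$ is the supremum of the lengths $r$
of chains $N=N_0\to\dots\to N_r$ of pairwise non-isomorphic Nambu-Poisson
fields. The \emph{width} $\bfw(N)$ is the number of isomorphism classes of
$N'$ with $N\to N'$.
\end{enumerate}
\end{definition}

A \emph{Nambu-Poisson torus} is a Nambu-Poisson algebra
$T=\kk[x_1^{\pm1},\dots,x_m^{\pm1}]$, $m\geq n$, in which each
$\{x_{i_1},\dots,x_{i_n}\}$ is a scalar multiple of
$x_{i_1}\cdots x_{i_n}$.

\begin{theorem}[{\cite[Theorems 0.4 and 0.6]{HTWZ2}}]\label{depth}
\leavevmode
\begin{enumerate}
\item[(1)] Let $N=Q(T)$, where the torus $T$ is Nambu-Poisson simple.
Then $Q(\gr_\nu N)\cong N$ for every $0$-valuation $\nu$. Moreover
$\bfd(N)=0$ and $\bfw(N)=1$.
\item[(2)] Suppose $d=n+1$. Then $Q(P_\Omega)$ has depth $0$ and width
$1$, while $Q(P_{\Omega-1})$ has depth $1$ and width $1$.
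\end{enumerate}
\end{theorem}

As in \cite{HTWZ2}, a grading $R=\bigoplus_iR_i$ is \emph{connected} if
$R_0=\kk$ and $R_i=0$ for $i>0$.

\begin{theorem}[{\cite[Theorems 0.9 and 0.10]{HTWZ2} for $d_0\geq2$}]
\label{rigid}
Suppose $d_0\geq1$.
\begin{enumerate}
\item[(1)] $P_{\Omega-\xi}$ has exactly one $d_0$-filtration whose
associated graded ring is a connected domain.
\item[(2)] $P_\Omega$ has exactly one connected $d_0$-grading.
\end{enumerate}
\end{theorem}

\begin{remark}
We indicate what is borrowed and what is simplified.
\begin{enumerate}
\item[(1)] Three ingredients of our proof of Theorem \ref{main} come from
\cite{HTWZ2} and, for $n=2$, from \cite{HTWZ1}. They are the inequality of
Lemma \ref{key}, which occurs inside the proof of
\cite[Lemma 3.5]{HTWZ2}, the use of height one primes
\cite[Theorem 2.16]{HTWZ2}, and the removal of constant terms
\cite[Proposition 5.2]{HTWZ2}.
\item[(2)] In \cite{HTWZ2}, linearity of the automorphisms of
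$P_{\Omega-\xi}$ is deduced from a uniqueness theorem for
$d_0$-valuations, which rests on induced filtrations and GK-dimension.
Recent work on the Dixmier property for $n=2$ \cite{HNTWWZ,Naz} also
proceeds by classifying filtrations. Our observation is that no
classification is needed. Applied to the \emph{images} of the generators
and to the ordinary degree, the inequality already says that these images
have degree at most one.
\item[(3)] This treats $A_\Omega$ and its factor rings together. It
removes the passage from $P_{\Omega-\xi}$ to $A_\Omega$ in
\cite[Theorem 5.7 and Lemma 5.8]{HTWZ2}, which uses the Poisson center,
global dimension, specialization to every fiber of $\Omega$, and a Koszul
complex.
\item[(4)] In \cite{HTWZ2}, finiteness comes from the Matsumura-Monsky
theorem on smooth hypersurfaces \cite{MM}. Here it comes from the bracket
relations, by the familiar device of reduction modulo leading forms.
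\item[(5)] For tori, an eigenvector argument replaces the comparison of
filtrations. Such arguments are standard for ideals of Poisson tori;
compare \cite[Lemma 1.2]{Va}. Our proofs of Theorems \ref{depth}(2) and
\ref{rigid} condense the ideas of \cite[Sections 3 and 5]{HTWZ2}.
\end{enumerate}
\end{remark}

Section 1 contains three short lemmas, and Section 2 proves Theorem
\ref{main}. Theorems \ref{depth} and \ref{rigid} are proved in Sections 3
and 4, which are not needed for the main theorem.

\section{Preliminaries}

We use two textbook facts about normality. A hypersurface whose singular
locus has codimension at least two in it is normal, by Serre's criterion
\cite[Theorem 23.8]{Ma}. A noetherian normal domain is the intersection of
its localizations at height one primes, and these are discrete valuation
rings \cite[Theorems 11.2 and 11.5]{Ma}.

Let $B$ be $A_\Omega$ or $P_{\Omega-\xi}$. For $0\neq b\in B$, let
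$\deg b$ be the least degree of a polynomial representing $b$. Note that
the polynomials of degree less than $d$ embed in $B$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(1)] The ideal $(\Omega_1,\dots,\Omega_{n+1})$ contains a power of
each $t_j$. So the origin is the only common zero of the $\Omega_i$ over
any extension field of $\kk$.
\item[(2)] $B$ is a normal domain, and $-\deg$ is a $d_0$-valuation on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factor ring by this ideal is graded and finite-dimensional.

(2) The determinant formula gives
$\deg\{f_1,\dots,f_n\}\leq\sum_s\deg f_s+d_0$, which settles the case
$B=A_\Omega$. Let $B=P_{\Omega-\xi}$. The form $\Omega$ is irreducible:
if it were a product of two nonconstant forms, these would share a zero in
$\overline{\kk}^{\,n+1}\setminus\{0\}$, and every $\Omega_i$ would vanish
there. A nonzero polynomial is congruent modulo $\Omega-\xi$ to one of
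lower degree (or to $0$) exactly when $\Omega$ divides its top form. As
$(\Omega)$ is prime, $B$ is a domain and $\deg$ is additive on products.
By (1), the $n$-dimensional hypersurface $\Omega=\xi$ is smooth away from
the origin, so $B$ is normal.
\end{proof}

\begin{lemma}\label{log}
Let $R$ be a Nambu-Poisson domain.
\begin{enumerate}
\item[(1)] A $w$-valuation on $R$ extends to a $w$-valuation on $Q(R)$.
\item[(2)] If a localization $R_\fp$ is a discrete valuation ring, then
its normalized valuation is a $1$-valuation on $Q(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f_s\in Q(R)^\times$ put
$[f_1,\dots,f_n]=\{f_1,\dots,f_n\}/(f_1\cdots f_n)$. In each argument this
turns products into sums. So the required inequality
$\nu([f_1,\dots,f_n])\geq-w$ need only be checked on generators of the
group $Q(R)^\times$. For (1), take $R\setminus\{0\}$. For (2), take the
units of $R_\fp$ and a uniformizer $\pi$. Then $[f_1,\dots,f_n]$ is zero
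if $\pi$ occurs twice, and lies in $\pi^{-1}R_\fp$ otherwise.
\end{proof}

The generators $y=(t_1,\dots,t_{n+1})$ of $B$ satisfy the relations
\begin{equation}\label{rel}\tag{E1.2.1}
\{y_1,\dots,\widehat{y_i},\dots,y_{n+1}\}=(-1)^{n+1-i}\,\Omega_i(y),
\qquad 1\leq i\leq n+1,
\end{equation}
and so do their images under any Nambu-Poisson morphism. The left side is
$n$-linear in $y$, while the right side has degree $n+d_0$. The next lemma
exploits this difference.

\begin{lemma}\label{key}
Let $\nu$ be a $w$-valuation on a Nambu-Poisson field $N$, and let
$0\neq y\in N^{n+1}$ satisfy \eqref{rel}. If $\rho=\min_j\nu(y_j)$, then
$d_0\rho\geq-w$.
\end{lemma}

\begin{proof}
Choose $j$ with $\nu(y_j)=\rho$. The point $y/y_j$ has coordinates in the
valuation ring, and it reduces to a nonzero point over the residue field.
By Lemma \ref{basic}(1), some $\Omega_i(y/y_j)$ is a unit of the valuation
ring. For this $i$,
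\[
(n+d_0)\rho=\nu(\Omega_i(y))
=\nu(\{y_1,\dots,\widehat{y_i},\dots,y_{n+1}\})\geq n\rho-w.\qedhere
\]
\end{proof}

\section{Automorphisms and the Dixmier property}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\phi$ be a Nambu-Poisson endomorphism of $Q(B)$, and put
$y_i=\phi(t_i)$. We view $t$ and $y$ as column vectors.

Step 1: \emph{Each $y_i$ lies in $B$.} At every height one prime of $B$,
Lemmas \ref{log}(2) and \ref{key} give $\rho\geq-1/d_0$. Since $\rho$ is
an integer and $d_0\geq2$, we get $\rho\geq0$. As $B$ is normal,
$y_i\in B$.

Step 2: \emph{$\phi$ is linear.} Lemma \ref{key} for $\nu=-\deg$ and
$w=d_0$ gives $\deg y_i\leq1$. So $y=Mt+c$ for a matrix $M$ and a vector
$c$ over $\kk$, and $M$ is invertible because $\phi$ is injective. Both
sides of \eqref{rel} are now polynomials of degree less than $d$, so
\eqref{rel} holds in $A_\Omega$. Its left side is a linear combination of
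the $\Omega_j(t)$. Setting $t=0$ gives $\Omega_i(c)=0$ for all $i$, whence
$c=0$.

Step 3: \emph{The matrices that occur.} For any invertible $M$, use
$y=Mt$ as coordinates on $A$. By the chain rule, \eqref{rel} in $A_\Omega$
reads
\[
\det(M)\,\frac{\partial\,\Omega(t)}{\partial y_i}
=\frac{\partial\,\Omega(y)}{\partial y_i}\qquad\text{for all $i$}.
\]
This says that $\Omega(Mt)=\det(M)\Omega(t)$, that is, $t\mapsto Mt$
belongs to $G$. So $\phi$ is induced by an element of $G$. If
$B=P_{\Omega-\xi}$, then $\xi=\phi(\Omega)=\xi\det M$, so $\det M=1$ when
$\xi\neq0$.

Conversely, each element of $G$ preserves the relations \eqref{rel}, and
hence the bracket of $A_\Omega$ by the Leibniz rule. It preserves the
ideal $(\Omega-\xi)$ if $\xi=0$ or if its determinant is $1$. Therefore
the endomorphisms of $Q(B)$ are exactly the elements of the stated group,
and they restrict to automorphisms of $B$. Since every injective
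endomorphism of $B$ extends to $Q(B)$, part (1) follows.

(2) Regard $G$ as a set of matrices, and let $Z$ be a matrix of
indeterminates with columns $z_1,\dots,z_{n+1}$. Put $y=Mt$ in
\eqref{rel} and evaluate at the $j$th standard basis vector. This gives
equations
\[
\Omega_i(z_j)=h_{ij}(Z),\qquad 1\leq i,j\leq n+1,
\]
valid on $G$, in which $h_{ij}$ is a linear combination of the $n\times n$
minors of $Z$. Thus $\deg h_{ij}\leq n<\deg\Omega_i$.

By Lemma \ref{basic}(1), the forms $\Omega_i(z_j)$ generate an ideal of
$\kk[Z]$ that contains every form of degree at least $r$, for some $r$.
Replacing $\Omega_i(z_j)$ by $h_{ij}$ lowers the degree of such a form
without changing its values on $G$. So every polynomial agrees on $G$ with
one of degree less than $r$. Polynomials take arbitrary prescribed values
on any finite set, and therefore $|G|\leq\dim\kk[Z]_{<r}<\infty$.
\end{proof}

\begin{example}\label{fermat}
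Let $\Omega=\sum_it_i^d$ with $d\geq n+3$. An element $\sigma\in G$
rescales the Hessian determinant of $\Omega$, which is a nonzero multiple
of $(t_1\cdots t_{n+1})^{d-2}$. By unique factorization,
$\sigma(t_i)=a_it_{\tau(i)}$ with $a_i\in\kk^\times$ and
$\tau\in S_{n+1}$. Such a map lies in $G$ exactly when
\begin{equation}\label{fer}\tag{E2.1.1}
a_1^d=\dots=a_{n+1}^d=\sgn(\tau)\,a_1\cdots a_{n+1},
\end{equation}
and in $G\cap SL(V)$ exactly when this common value is $1$. This lists
all the automorphisms. The homomorphism $\sigma\mapsto\tau$ has the
diagonal solutions as its kernel, and it behaves as follows.
\begin{enumerate}
\item[(1)] The choice $a_i=1$ splits it over the alternating group. Odd
permutations lift to $G$ if $\kk$ contains an $a$ with $a^{d_0}=-1$: take
all $a_i=a$.
\item[(2)] If $d$ is odd, the image of $G\cap SL(V)$ is the alternating
group, since $\sgn(\tau)=(a_1\cdots a_{n+1})^d=1$. If $d$ is even, the
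image is $S_{n+1}$: take $a_1=\sgn(\tau)$ and the other $a_i=1$.
\item[(3)] If $d_0$ is odd, then $a_i=\sgn(\tau)$ is a splitting over
$S_{n+1}$, and it lies in $SL(V)$ when $d$ is even. If $d_0$ is even,
there is no splitting over $S_{n+1}$. Indeed, the lift of $(1\,2)$ would
be an involution commuting with the lifts of all permutations of
$3,\dots,n+1$. This forces $a_1a_2=1$ and $a_3=\dots=a_{n+1}=\pm1$, and
then \eqref{fer} gives $a_3^{d_0+2}=-1$, which is absurd.
\end{enumerate}
This recovers \cite[Lemma 6.5]{HTWZ2}, with two qualifications. The
surjectivity in its part (1) presupposes enough roots in $\kk$, and the
sequence in its part (3) splits only for odd $d_0$.
\end{example}

\begin{remark}
Only Step 1 needs $d_0\geq2$. So for $d=n+2$, the assertions of Theorem
\ref{main} about $B$ and $G$ remain true. The equality
$\Aut_{Poi}(Q(P_\Omega))=\Aut_{Poi}(P_\Omega)$, however, fails. The field
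automorphism $t_i\mapsto y_i=t_i/(1+t_1)$ does not preserve $P_\Omega$,
yet
\[
\{y_1,\dots,y_n\}=(1+t_1)^{-n-1}\,\Omega_{n+1}(t)=\Omega_{n+1}(y).
\]
It therefore respects the bracket on the transcendence basis
$t_1,\dots,t_n$, and hence on all of $Q(P_\Omega)$.
\end{remark}

\section{Depth and width}

We begin with two observations. If $\nu$ is a $0$-valuation on $Q(R)$,
then $Q(\gr_\nu Q(R))=Q(\gr_\nu R)$, because the initial form of a
fraction is the quotient of the initial forms. If $R$ is a $0$-graded
domain, then the lowest degree occurring in an element defines a
$0$-valuation $\ord$, and $\gr_{\ord}R\cong R$ as Nambu-Poisson algebras.

\subsection{Simple tori}

\begin{proof}[Proof of Theorem \ref{depth}(1)]
For $I=(i_1,\dots,i_{n-1})$, define a derivation of $T$ by
\[
D_I(f)=\{x_{i_1},\dots,x_{i_{n-1}},f\}/(x_{i_1}\cdots x_{i_{n-1}}).
\]
Then $D_I(x^a)=\chi_I(a)x^a$ for an additive map $\chi_I:\ZZ^m\to\kk$. If
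$\chi_I(a)=0$ for all $I$, then $x^a-1$ is central and generates a proper
Poisson ideal, so $a=0$ by simplicity. Thus the monomials are joint
eigenvectors of the $D_I$ with distinct joint eigenvalues. Consequently,
every subspace of $T$ stable under all $D_I$ is spanned by monomials.

A $0$-valuation satisfies $\nu(D_If)\geq\nu(f)$, so this applies to each
subspace $\{f\in T\mid\nu(f)\geq j\}$. Hence $\nu(f)$ is the least value
of a monomial of $f$. In other words, $\nu=\ord$ for the $0$-grading in
which $x_i$ has degree $\nu(x_i)$, and so $Q(\gr_\nu N)\cong N$.

Finally, the bracket is nonzero because some $\chi_I$ is nonzero. Giving
every $x_i$ degree $1$ therefore yields a faithful valuation. So
$\bfd(N)=0$ and $\bfw(N)=1$.
\end{proof}

\subsection{Isolated singularity potentials}

For $\xi\neq0$, the first lemma is a form of the simplicity theorem of
\cite{UZ}.

\begin{lemma}\label{prime}
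Let $\fp$ be a prime ideal of $A$ that contains $\Omega-\xi$, omits some
$t_j$, and is stable under all derivations
$\{t_{i_1},\dots,t_{i_{n-1}},-\}$. Then $\fp=(\Omega-\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1), $\fp$ omits some $\Omega_i$, say $\Omega_{n+1}$.
If $\fp\neq(\Omega-\xi)$, then $\dim A/\fp<n$, so $\fp$ contains a nonzero
$f\in\kk[t_1,\dots,t_n]$. Choose $f$ of least degree. It is not constant,
so some $\partial f/\partial t_j$ is nonzero. But
\[
(\partial f/\partial t_j)\,\Omega_{n+1}
=\{t_1,\dots,t_{j-1},f,t_{j+1},\dots,t_n\}\in\fp .
\]
So $\partial f/\partial t_j\in\fp$, contrary to the choice of $f$.
\end{proof}

Next we describe the case of equality in Lemma \ref{key}. On $P_\Omega$,
let $\ord$ denote the lowest degree for the standard grading.

\begin{lemma}\label{equal}
Let $\nu$ be a $w$-valuation on $B=P_{\Omega-\xi}$, and put
$\rho=\min_j\nu(t_j)$. Suppose $d_0\rho=-w$.
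\begin{enumerate}
\item[(1)] If $\rho\leq0$, then $\nu=\rho\deg$ on $B\setminus\{0\}$.
\item[(2)] If $\rho>0$, then $\xi=0$ and $\nu=\rho\ord$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate $\nu$ on polynomials through $A\to B$. A form $f$ of degree
$e$ satisfies $\nu(f)\geq e\rho$. Taking $f=\Omega$ shows that $\rho>0$
forces $\xi=0$. If $\rho=0$, then $w=0$, and Lemma \ref{prime} applies to
$\{f\in A\mid\nu(f)>0\}$. So $\nu$ vanishes on $B\setminus\{0\}$.

Now let $\rho\neq0$, and let $\fp$ be the span of the forms with
$\nu(f)>e\rho$, where $e$ is the degree of $f$. This is a graded prime
ideal of $A$ that omits some $t_j$. It contains $\Omega$, since either
$\xi=0$ or $\nu(\Omega)=0>d\rho$. If $f\in\fp$ is a form of degree $e$,
then $\{t_{i_1},\dots,t_{i_{n-1}},f\}$ is a form of degree $e+n-1+d_0$
whose value exceeds
\[
(e+n-1)\rho-w=(e+n-1+d_0)\rho .
\]
So it lies in $\fp$, and Lemma \ref{prime} gives $\fp=(\Omega)$.

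Every nonzero element of $B$ is a sum of forms of distinct degrees $e$,
none divisible by $\Omega$: replace $\Omega h$ by $\xi h$, starting from
the top. These forms have the distinct values $e\rho$, and the value of
their sum is the least of them.
\end{proof}

By the proof of Lemma \ref{basic}(2), taking top forms gives an
isomorphism
\begin{equation}\label{top}\tag{E3.2.1}
\gr_{-\deg}P_{\Omega-\xi}\cong P_\Omega .
\end{equation}
It respects brackets, because the bracket of forms of degrees
$e_1,\dots,e_n$ is a form of degree $\sum_se_s+d_0$.

\begin{proof}[Proof of Theorem \ref{depth}(2)]
Here $d_0=w=0$, so Lemma \ref{equal} applies to every $0$-valuation. Those
with value group $\ZZ$ are $-\deg$ and $\ord$ on $Q(P_\Omega)$, and
$-\deg$ alone on $Q(P_{\Omega-1})$. In all three cases
$Q(\gr_\nu N)\cong Q(P_\Omega)$, so all three are faithful. The two fields
are not isomorphic, since they have different numbers of faithful
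valuations. The only arrows from them are
$Q(P_{\Omega-1})\to Q(P_\Omega)$ and $Q(P_\Omega)\to Q(P_\Omega)$, which
gives the stated depths and widths.
\end{proof}

\section{Rigidity of filtration and grading}

\begin{proof}[Proof of Theorem \ref{rigid}]
(1) By \eqref{top}, the filtration defined by $-\deg$ has the required
property. Let $(F_i)$ be any such filtration. Since its associated graded
ring is a domain, $\nu(f)=\sup\{i\mid f\in F_i\}$ is a $d_0$-valuation.
Connectedness gives $F_0=\kk$, so $\rho=\min_j\nu(t_j)\leq-1$. Lemma
\ref{key} gives $\rho\geq-1$. Hence $\nu=-\deg$ by Lemma \ref{equal}(1).

(2) Placing each $t_i$ in degree $-1$ gives a connected $d_0$-grading. Let
$P_\Omega=\bigoplus_iR_i$ be any such grading. Part (1), applied to
$F_i=\bigoplus_{j\geq i}R_j$, shows that $t_i=y_i+c_i$ with
$y_i\in R_{-1}$ and $c_i\in\kk$. Then
\[
\Omega_i(y+c)=\pm\{y_1,\dots,\widehat{y_i},\dots,y_{n+1}\}\in R_{-n-d_0},
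\]
so its degree zero component $\Omega_i(c)$ vanishes for all $i$. By Lemma
\ref{basic}(1), $c=0$. Thus the generators $t_i$ lie in $R_{-1}$, and this
determines the grading.
\end{proof}

\end{document}
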